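\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\tto}{\rightsquigarrow}
\newcommand{\rv}[1]{\overline{\bm{#1}}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\bcr}{bcr}

\title{On the height of the Bruhat order on regular $(0,1)$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bruhat order on permutations extends to the $n\times n$ $(0,1)$-matrices with all line sums equal to $k$. Up to complementation, the length of a longest chain in this order was known only for $k\leq 2$ and for $n=2k$. We determine it for every $k$ up to an additive constant independent of $n$, and show that this constant has order $k^4$. For $k=3$ and $n\geq 81$ we obtain the exact value $(9n^2-19n)/2-34$. As an application, we find the bipartite crossing number of the hypercube asymptotically. We end with a conjecture on the additive constant.
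\end{abstract}

\maketitle

\section{Introduction}

Let $\A(n,k)$ be the set of $n\times n$ $(0,1)$-matrices with $k$ ones in each row and column. Brualdi and Hwang \cite{BH} extended the Bruhat order from permutation matrices to $\A(n,k)$ by comparing corner sums:
\[A\preceq A' \quad\mbox{if}\quad \sigma_{pq}(A)\geq\sigma_{pq}(A') \mbox{ for all } p,q,\qquad\mbox{where } \sigma_{pq}(A)=\sum_{i\leq p,\ j\leq q}A_{ij}.\]
This poset is not graded in general. We study its \emph{height} $h(n,k)$, the largest number of steps in a chain. Exchanging zeros and ones gives $h(n,k)=h(n,n-k)$, so it is enough to consider $n\geq 2k$.

Classically, $h(n,1)=\binom n2$. The height problem for larger $k$ goes back to Brualdi and Deaett \cite{BD}, who posed it for $n=2k$. Conflitti, da Fonseca, and Mamede \cite{CFM} proved that $h(2k,k)=k^4$. Ghebleh \cite{Gh} introduced the inversion number $\nu(A)$ of a $(0,1)$-matrix, and used it to show that for $n\geq4$ the height $h(n,2)$ is $2n(n-2)$ or $2n(n-2)-1$, according as $n$ is even or odd. Fernandes, da Cruz, and Salom\~ao \cite{FCS} proved that $\nu$ is strictly increasing on every class. To our knowledge, the height has not been determined for any other infinite family.

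We solve the problem for every $k$ up to an additive constant. Let $\varepsilon_k=1$ for even $k$ and $\varepsilon_k=0$ for odd $k$, and set
\[P(n,k)=k^2\binom n2-\left(\frac{k(k-1)(2k-1)}{6}+\frac{\varepsilon_k k}{2}\right)n.\]

\begin{theorem}\label{thm:main}
We have
\[P(n,k)-2k^4\ \leq\ h(n,k)\ \leq\ P(n,k)-\frac{k^2(k^2-7)}{6},\]
where the upper bound holds for $n\geq 2k$ and the lower bound for $n\geq 9k$.
\end{theorem}

Since $P(n,k)<41k^4$ for $n<9k$, it follows that $h(n,k)=P(n,k)-\Theta(k^4)$ for all $3\leq k\leq n/2$, with absolute implied constants. Let $N=k^2\binom n2-n\binom k2$, and let $\nu_{\min}$ be the minimum of $\nu$ on $\A(n,k)$. The maximum of $\nu$ is $N-\nu_{\min}$. For large $n$, the spread of $\nu$ gives the height with a smaller error.

\begin{theorem}\label{thm:spread}
If $n\geq 157k^2$, then $N-2\nu_{\min}-4k^3\leq h(n,k)\leq N-2\nu_{\min}$.
\end{theorem}

In the first open case we find the constant exactly. We do not determine it for $k\geq4$.

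\begin{theorem}\label{thm:three}
If $n\geq 81$, then $h(n,3)=\dfrac{9n^2-19n}{2}-34$.
\end{theorem}

This value is $N-2\nu_{\min}-8$, so the error term in Theorem \ref{thm:spread} cannot be removed.

Our main tool is a way of exchanging two overlapping rows with the help of a third row, which we call an escort. A direct exchange can make $\nu$ jump, while an escorted exchange raises $\nu$ one unit at a time. All of our chains consist of interchanges, so the three theorems also hold for the secondary Bruhat order of \cite{BH,BD}.

The number $\nu(A)$ counts the crossings in a drawing of the bipartite graph of $A$ on two parallel lines. Its minimum over all orderings of the rows and columns is the \emph{bipartite crossing number} $\bcr$. For the $k$-dimensional hypercube $Q_k$, Shahrokhi, S\'ykora, Sz\'ekely, and Vr\v{t}o \cite{SSSV} gave bounds that differ asymptotically by a factor of $4$. The identity behind our upper bound on the height closes this gap.

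\begin{theorem}\label{thm:cube}
As $k\to\infty$, $\bcr(Q_k)=(1+o(1))\,k\,4^{k-1}$.
\end{theorem}

\medskip
\noindent\textbf{Roadmap of the paper.}
Section \ref{sec:back} fixes notation.
Section \ref{sec:sos} proves the upper bound of Theorem \ref{thm:main}.
Section \ref{sec:band} constructs a matrix with few inversions.
In Section \ref{sec:escort} we introduce escorts and finish the proof of Theorem \ref{thm:main}.
In Section \ref{sec:two} we show that two initial escorts suffice, and deduce Theorem \ref{thm:spread}.
Sections \ref{sec:three} and \ref{sec:cube} prove Theorems \ref{thm:three} and \ref{thm:cube}.
Section \ref{sec:conj} states a conjecture.

\section{Background}\label{sec:back}

\subsection{Conventions}
We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$. We identify a row of a $(0,1)$-matrix with the set of columns containing its ones, and abbreviate $\{1,2,4\}$ to $124$. A matrix is then a \emph{word} $X_1X_2\cdots X_n$ in its rows. Bold letters denote words, and a bar denotes reversal. Thus $\overline A$ is $A$ turned upside down.

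For $k$-sets $X$ and $Y$, write $X\leq Y$ if $|X\cap[j]|\geq|Y\cap[j]|$ for all $j$, and $X\ll Y$ if $\max X<\min Y$. For words, $\bm u\leq\bm v$ and $\bm u\ll\bm v$ mean that the relation holds between every row of $\bm u$ and every row of $\bm v$.

\begin{definition}
A word $X_1\cdots X_n$ is a \emph{$K$-ladder} if $X_1\leq\cdots\leq X_n$ and $X_i\ll X_j$ whenever $j-i\geq K$.
\end{definition}

Every subword of a $K$-ladder is a $K$-ladder.

\subsection{Moves and Inversions}

\begin{definition}
Let $i<i'$ and $j<j'$. The \emph{move} on the rectangle $[i,i']\times[j,j']$ subtracts $1$ at the \emph{sources} $(i,j),(i',j')$ and adds $1$ at the \emph{targets} $(i,j'),(i',j)$. An \emph{interchange} is a move between two $(0,1)$-matrices. An \emph{inversion} of a $(0,1)$-matrix $A$ is a pair of ones, one strictly northeast of the other, and $\nu(A)$ is the number of inversions.
\end{definition}

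A move lowers $\sigma_{pq}$ by one for $i\leq p<i'$ and $j\leq q<j'$, and changes no other corner sum. Set
\[\langle A,B\rangle=\sum A_{ij}B_{i'j'}\operatorname{sgn}(i-i')\operatorname{sgn}(j-j').\]
If a $(0,1)$-matrix $A$ has $N$ pairs of ones sharing no line, then $\nu(A)=N/2-\langle A,A\rangle/4$. The number $N$ depends only on the line sums, and for $\A(n,k)$ it is the number in the introduction. We use this formula to extend $\nu$ to nonnegative integer matrices with the same line sums.

The monotonicity in the next lemma is the theorem of \cite{FCS}.

\begin{lemma}\label{lem:nu}
On nonnegative integer matrices with fixed line sums, $A\prec A'$ implies $\nu(A)<\nu(A')$. A move raises $\nu$ by $c/2+s+2t$, where $c$, $s$, and $t$ are the sums of the entries in the corners, the other boundary cells, and the interior cells of its rectangle.
\end{lemma}
\begin{proof}
Let $D_{pq}=\sigma_{pq}(A)-\sigma_{pq}(A')$, and let $E_{pq}$ be the matrix added by the move on $[p,p+1]\times[q,q+1]$. Then $A'-A=\sum D_{pq}E_{pq}$. Also $-\langle B,E_{pq}\rangle$ is the sum of the four entries of $B$ in this square. Hence
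\[\nu(A')-\nu(A)=-\frac14\langle A+A',A'-A\rangle=\frac14\sum_{p,q}D_{pq}\sum_{i=p}^{p+1}\sum_{j=q}^{q+1}(A+A')_{ij}.\]
A cell where $A$ and $A'$ differ lies in a square with $D_{pq}>0$, which gives the first claim. For the second, take $D$ to be the indicator function of $[i,i'-1]\times[j,j'-1]$.
\end{proof}

\begin{definition}
The \emph{loss} of a step $A\prec A'$ is $\nu(A')-\nu(A)-1$, and the loss of a chain is the sum of the losses of its steps. An interchange is \emph{tight} if its loss is zero. We write $\bm u\tto\bm v$ if $\bm v$ is obtained from $\bm u$ by a possibly empty sequence of tight interchanges.
\end{definition}

By Lemma \ref{lem:nu}, an interchange is tight exactly when its sources are the only ones in its rectangle. So a relation $\bm u\tto\bm v$ may be applied to consecutive rows of any matrix. Transposition and rotation by $180^\circ$ preserve chains and their losses. The map $A\mapsto\overline A$ reverses chains and preserves their losses. Since $\nu(A)+\nu(\overline A)=N$, a chain from $A$ to $A'$ with loss $\lambda$ has length
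\begin{equation}\label{eq:length}
N-\nu(A)-\nu(\overline{A'})-\lambda.
\end{equation}
In particular, $h(n,k)\leq N-2\nu_{\min}$.

\section{A Sum of Squares for Inversions}\label{sec:sos}

We write $\nu$ as a sum of nonnegative local terms, and deduce the upper bound in Theorem \ref{thm:main}.

Related lower bounds are known for two-layer drawings. A theorem of Lepsveridze and Sol\'e-Pi \cite[Section 6]{LS} gives $\nu\geq n\binom k3-nk/12$ on $\A(n,k)$, and further estimates of this kind appear in \cite[Section 5.3]{Page}. Here we need the exact coefficient of $n$ for both parities of $k$, as well as the effect of the corners.

\begin{definition}
Let $A\in\A(n,k)$. For a cell with entry $a$, let $\ell,r,u,d$ be the numbers of ones strictly to its left, to its right, above it, and below it in its row and column. Since $\ell+r=u+d=k-a$, we may set $\delta=\ell-d=u-r$. The \emph{weight} of the cell and the \emph{excess} of $A$ are
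\[\omega=\delta^2+(1-a)(\ell r+ud),\qquad \ex(A)=\sum_{\mathrm{cells}}\omega-\frac{\varepsilon_knk}{2}.\]
\end{definition}

\begin{lemma}\label{lem:sos}
For $A\in\A(n,k)$,
\[2\nu(A)=\sum_{\mathrm{cells}}(\delta^2+\ell r+ud)=2n\binom k3+\sum_{\mathrm{cells}}\omega.\]
Consequently $N-2\nu(A)=P(n,k)-\ex(A)$, and $\ex$ is additive under direct sums.
\end{lemma}
\begin{proof}
Each inversion spans a rectangle. Counting by the southeast corner gives $\nu=\sum\ell u$, and counting by the northwest corner gives $\nu=\sum rd$. Expanding $\delta^2=(\ell-d)(u-r)$ yields
\begin{equation}\label{eq:cell}
\ell u+rd=\delta^2+\ell r+ud.
\end{equation}
The ones of a row contribute $\sum_{\ell=0}^{k-1}\ell(k-1-\ell)=\binom k3$ to $\sum\ell r$, and likewise for columns. The last claims follow from $\binom k2+2\binom k3=k(k-1)(2k-1)/6$ and the additivity of $\nu$.
\end{proof}

\begin{example}\label{exp:J}
In the $k\times k$ all-ones matrix $J_k$, the cell $(i,j)$ has $\delta=i+j-1-k$. The total weight is $k^2(k^2-1)/6$, and half of it comes from the cells with $i+j\leq k$.
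\end{example}

\begin{theorem}\label{thm:upper}
If $n\geq2k$ and $A\in\A(n,k)$, then $\ex(A)\geq k^2(k^2-7)/6$. Hence the upper bound in Theorem \ref{thm:main} holds.
\end{theorem}
\begin{proof}
We first show that for even $k$, every row $X_i$ has weight at least $k/2$. If $X_i$ is not an interval, it has a zero with $\ell r\geq k-1\geq k/2$. If $X_i$ is an interval, then summing along the row gives
\[\sum\delta=\sum_{j\in X_i}(n-j)-k(n-i)\equiv \frac k2\pmod k.\]
Thus $\sum\delta^2\geq|\sum\delta|\geq k/2$.

A cell with $i+j\leq k$ has $\delta=\ell+u+a-k\leq i+j-1-k<0$. By Example \ref{exp:J}, the first $k-1$ rows have total weight at least $k^2(k^2-1)/12$. By rotation, so do the last $k-1$ rows. Each other row has weight at least $\varepsilon_kk/2$, so
\[\ex(A)\geq \frac{k^2(k^2-1)}6-k(k-1)\geq\frac{k^2(k^2-7)}6.\]
Now apply Lemma \ref{lem:sos} to a matrix attaining $\nu_{\min}$.
\end{proof}

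\section{The Band Matrix}\label{sec:band}

For $k\geq 3$, a direct sum of copies of $J_k$ has excess proportional to $n$. We construct a matrix whose excess is bounded independently of $n$.

\begin{definition}
Let $m=\lfloor k/2\rfloor$. Define intervals $I_i$ for $i\in\mathbb Z$ by
\[I_i=[i-m,i+m]\quad\mbox{for odd }k,\qquad I_{2t}=I_{2t+1}=[2t-m+1,2t+m]\quad\mbox{for even }k.\]
For $n\geq3k$, the \emph{band matrix} $B(n,k)=X_1\cdots X_n$ has the following rows.
\begin{itemize}
\item If $k<i\leq n-k$, then $X_i=I_i$.
\item If $i\leq k$, then $X_i$ consists of the elements of $I_i$ larger than $k$, completed to a $k$-set by an initial segment of $[n]$.
\item If $i>n-k$, then $X_i$ consists of the elements of $I_i$ that are at most $n-k$, completed to a $k$-set by a final segment of $[n]$.
\end{itemize}
\end{definition}

\begin{example}\label{exp:B3}
The rows of $B(9,3)$ are
\[123,\ 123,\ 124,\ 345,\ 456,\ 567,\ 689,\ 789,\ 789.\]
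For $k=3$ the same pattern defines $B(n,3)$ for all $n\geq7$. It is a $4$-ladder, and is invariant under transposition and rotation. The first four rows contain $10$ inversions, as do the last four. Each of the other $n-7$ pairs of consecutive rows contains one. Thus $\nu(B(n,3))=n+13$.
\end{example}

\begin{lemma}\label{lem:band}
The matrix $B(n,k)$ lies in $\A(n,k)$, is a $2k$-ladder, and has excess at most $5k^4/6$.
\end{lemma}
\begin{proof}
Since $I_{i+k}=I_i+k$, each integer lies in exactly $k$ of the intervals. Also $I_i\subseteq[i-m,i+m]$. So the columns $j$ with $k<j\leq n-k$ have sum $k$.

For each integer $c$, the reflection $x\mapsto2c+1-x$ takes $I_i$ to $I_{2c+1-i}$. Take $c=k$, and let $\lambda_s$ be the number of elements of $I_{k+1-s}$ larger than $k$. Then $m\geq\lambda_1\geq\lambda_2\geq\cdots$, and $\lambda_s=0$ for $s>m$. Row $k+1-s$ misses exactly the last $\lambda_s$ elements of $[k]$, and row $k+s$ meets $[k]$ in exactly these elements. So the first $k$ columns have sum $k$. Taking $c=n-k$ handles the last $k$ columns.

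The relation $X_i\leq X_{i+1}$ is clear except for $i=k$ and $i=n-k$. For $i=k$ it follows from $\lambda_1\leq k-\lambda_1$, and the other case is similar. Since $X_i\subseteq[i-k+1,i+k-1]$, we have a $2k$-ladder.

Consider the infinite matrix with rows $I_i$. Its zeros have weight $0$. For odd $k$, its ones have $d=\ell$. For even $k$, a one in row $2t+\theta$ with $\theta\in\{0,1\}$ has $d=2\lfloor\ell/2\rfloor+1-\theta$. So each row has weight $\varepsilon_kk/2$. Outside the northwest and southeast $k\times k$ squares, each cell of $B(n,k)$ has the same $a,\ell,r,u,d$ as in the infinite matrix. Inside these squares, the ones have the same weights as in $J_k$. Each square has at most $k^2/4$ zeros, and each of them has weight $\ell u+rd\leq k^2$ by \eqref{eq:cell}. The excess is therefore at most $2(k^4/6+k^4/4)$.
\end{proof}

\section{Escorted Chains}\label{sec:escort}

We show that a bounded number of extra rows suffices to reverse a ladder of any length by tight interchanges. This gives the lower bound in Theorem \ref{thm:main}.

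\begin{lemma}\label{lem:tworows}
Let $X,Y,X',Y'$ be $k$-sets with $X\cap Y=X'\cap Y'$, $X\cup Y=X'\cup Y'$, and $X\leq X'$. There is a chain of interchanges from $XY$ to $X'Y'$ with loss
\[2\sum_{s\in X\cap Y}\bigl(|X\cap[s]|-|X'\cap[s]|\bigr).\]
In particular, $XY\tto X'Y'$ if $X$ and $Y$ are disjoint.
\end{lemma}
\begin{proof}
List the symmetric difference of $X$ and $Y$ in increasing order. Since $X\leq X'$, we can reach $X'Y'$ by repeatedly exchanging neighbors $a<b$ of this list, with $a$ in the upper row and $b$ in the lower row. Such an interchange has loss $2$ for each $s\in X\cap Y$ between $a$ and $b$. These are exactly the $s\in X\cap Y$ for which it removes an element of $[s]$ from the upper row.
\end{proof}

When $X\leq Y$, we call this chain from $XY$ to $YX$ a \emph{direct swap}, and write $c(X,Y)$ for its loss. Note that $c(X,Y)\leq2k|X\cap Y|$. When $X\ll Y$ the loss is zero, and we say the rows pass each other \emph{freely}.

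\begin{lemma}\label{lem:escort}
If $C\ll X\leq Y$, then $CXY\tto YCX$. If $X\leq Y\ll D$, then $XYD\tto YDX$.
\end{lemma}
\begin{proof}
Let $S=X\cap Y$, $U=X\setminus Y$, and $V=Y\setminus X$, so that $U\leq V$. Split $C=C_0\sqcup T$ with $|T|=|U|$. Then
\begin{align*}
(C,\ S\cup U,\ S\cup V)&\tto(S\cup T,\ C_0\cup U,\ S\cup V)\\
&\tto(S\cup T,\ C_0\cup V,\ S\cup U)\\
&\tto(S\cup V,\ C,\ S\cup U).
\end{align*}
Indeed, each arrow changes two adjacent disjoint rows and weakly increases the upper one, so Lemma \ref{lem:tworows} applies. The second claim follows by rotation.
\end{proof}

We say that $C$ \emph{escorts} $X$ past $Y$. Afterward $C$ and $X$ are still adjacent, so they can continue past further rows.

\begin{example}
The direct swap of $34$ and $45$ has loss $2$. With the escort $12$ we have instead
\[(12,34,45)\tto(24,13,45)\tto(24,15,34)\tto(45,12,34).\]
This takes $3+2+2$ tight interchanges and raises $\nu$ from $0$ to $7$.
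\end{example}

\begin{lemma}\label{lem:reverse}
Let $\bm c,\bm u,\bm v$ be words.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose $\bm c\ll\bm u\leq\bm v$, and all but at most $|\bm c|$ rows $X$ of $\bm u$ satisfy $X\ll\bm v$. Then $\bm c\,\bm u\,\bm v\tto\bm v\,\bm u\,\bm c$.
\item Suppose $\bm c\ll\bm u$, $|\bm c|=3K$, and $\bm u$ is a $K$-ladder. Then $\bm c\,\bm u\tto\rv u\,\bm c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), move the rows $X$ of $\bm u$ through $\bm v$, starting with the last. If $X\ll\bm v$, then $X$ passes freely. Otherwise the last unused row of $\bm c$ moves freely up to $X$, escorts it through $\bm v$, and then freely passes the rows of $\bm u$ moved so far. The unused rows of $\bm c$ follow freely at the end.

For (ii), cut $\bm u$ into blocks $\bm u_1,\bm u_2,\ldots$ of $K$ rows, the last possibly shorter. Then $\bm u_a\ll\bm u_b$ for $b-a\geq2$. Write $\bm c=\bm c_1\bm c_2\bm c_3$ with $|\bm c_i|=K$.

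First send $\bm c_3$ through the blocks in turn and reverse each of them, using one escort to take each row to its reversed position. Next send $\bm c_2$ through and use (i) to put the blocks in the order $2,1,4,3,\ldots$. Every pair inverted in this order is also inverted in the order $\ldots,4,5,2,3,1$. So we can reach the latter order by swaps of adjacent blocks, each creating a new inverted pair. The indices in every such pair differ by at least two, so these swaps are free. Finally send $\bm c_1$ through and use (i) to swap the pairs $(2,3),(4,5),\ldots$.
\end{proof}

By rotation, both parts have versions in which the escorts start at the end of the word and move to its front.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:upper}, only the lower bound remains. Let $A$ be the direct sum of six copies of $J_k$ followed by $B(n-6k,k)$. Write $A=\bm c\,\bm u$ with $|\bm c|=6k$. Lemma \ref{lem:band} and Lemma \ref{lem:reverse}(ii) give $A\tto\rv u\,\bm c$. Unequal rows of $\bm c$ pass each other freely, so $A\tto\overline A$. By \eqref{eq:length} and Lemma \ref{lem:sos}, this chain has length $P(n,k)-\ex(A)$. By Example \ref{exp:J} and Lemma \ref{lem:band}, $\ex(A)\leq k^4+5k^4/6<2k^4$.
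\end{proof}

\section{Chains with Two Escorts}\label{sec:two}

A long ladder can supply its own escorts. We show that loss is needed only to release its first and last rows, and deduce Theorem \ref{thm:spread}.

\begin{theorem}\label{thm:two}
Let $A=X_1\cdots X_n$ be a $K$-ladder with $n\geq3K^2+8K+1$. There is a chain of interchanges from $A$ to $\overline A$ with loss
\[\sum_{j=2}^{n-1}\bigl(c(X_1,X_j)+c(X_j,X_n)\bigr).\]
\end{theorem}
\begin{proof}
Write
\[A=C\,\bm a\,\bm b\,\bm m\,\bm t\,\bm r\,\bm q\,D,\]
where $C=X_1$, $D=X_n$, $|\bm a|=|\bm b|=|\bm m|=|\bm r|=K$, and $|\bm q|=3K$. Then $|\bm t|\geq3K^2+K-1$. Let $\bm p$ consist of the $3K$ rows of $\bm t$ in positions $K,2K,\ldots,3K^2$. Let $\bm t'$ be the rest of $\bm t$, and put $\bm w=\bm m\,\bm t'$.

Move $C$ to the end of the word. It passes the first $K-1$ rows by direct swaps. On its way through $\bm t$, it escorts each row of $\bm p$ past the next $K-1$ rows. All its other swaps are free. The rows of $\bm p$ can now move freely to the end of $\bm t$, which gives the first word below. We continue with
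\begin{align*}
\bm a\,\bm b\,\bm w\,\bm p\,\bm r\,\bm q\,D\,C
&\tto\bm a\,\bm b\,\bm w\,\rv q\,\rv r\,\bm p\,D\,C\\
&\tto\rv q\,\rv b\,\rv a\,\rv w\,\rv r\,\bm p\,D\,C\\
&\tto\rv q\,\rv b\,\rv r\,\rv w\,\rv a\,\bm p\,D\,C\\
&\tto\rv q\,\rv r\,\rv b\,\rv w\,\rv p\,D\,\rv a\,C=:Z.
\end{align*}
The first arrow is Lemma \ref{lem:reverse}(ii) with escorts $\bm p$. The second is its rotated version with escorts $\rv q$, applied to $\bm w$ and then to $\bm a\,\bm b$. The third is Lemma \ref{lem:reverse}(i) with escorts $\rv a$. The fourth consists of free swaps.

It remains to connect $Z$ to $\overline A$. By reversal, it is enough to connect $A$ to
\[\overline Z=C\,\bm a\,D\,\bm p\,\bm m\,\bm t'\,\bm b\,\bm r\,\bm q.\]
Starting again from $A$, move $D$ toward the front until it directly follows $\bm a$. It passes its first $K-1$ rows by direct swaps, and escorts each row of $\bm p$ past the preceding $K-1$ rows. The rows of $\bm p$ then move freely to the front of $\bm t$, giving $C\,\bm a\,D\,\bm b\,\bm m\,\bm p\,\bm t'\,\bm r\,\bm q$. The rotated version of Lemma \ref{lem:reverse}(i) gives $\bm b\,\bm m\,\bm p\tto\bm p\,\bm m\,\bm b$. Finally $\bm b$ passes $\bm t'$ freely, and we reach $\overline Z$.

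Only the direct swaps involving $C$ or $D$ have loss. Since $c(X,Y)=0$ when $X\ll Y$, their losses add up to the stated sum.
\end{proof}

Call $j$ a \emph{gap} of a row $X$ if $j\notin X$ and $\min X<j<\max X$.

\begin{lemma}\label{lem:minimal}
Let $A=X_1\cdots X_n$ be a minimal element of $\A(n,k)$. Then $A$ is a $6k$-ladder. If $j$ is a gap of $X_i$, then every later row containing $j$ contains all elements of $X_i$ larger than $j$.
\end{lemma}
\begin{proof}
No interchange leads to $A$. So for $i<i'$, every element of $X_i\setminus X_{i'}$ is smaller than every element of $X_{i'}\setminus X_i$. This gives $X_i\leq X_{i'}$ and the claim on gaps. It also shows that every earlier row containing a gap of $X_i$ contains $\min X_i$.

Thus the ones in the gap columns of $X_i$ lie in the at most $2(k-1)$ other rows containing $\min X_i$ or $\max X_i$. Hence $X_i$ has at most $2(k-1)$ gaps, and spans fewer than $3k$ columns. If $i<i'$ and $\max X_i\geq\min X_{i'}$, then the rows $X_i,\ldots,X_{i'}$ all lie in an interval of fewer than $6k$ columns. Counting their ones gives $i'-i<6k$.
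\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Choose $A$ with $\nu(A)=\nu_{\min}$. It is minimal, so Theorem \ref{thm:two} applies with $K=6k$. Since $\sum_{j>1}|X_1\cap X_j|=k(k-1)$, and likewise for $X_n$, the resulting chain has loss at most $4k^3$. Both bounds now follow from \eqref{eq:length}.
\end{proof}

\begin{corollary}\label{cor:three}
If $n\geq81$, then $h(n,3)\geq N-2n-34=(9n^2-19n)/2-34$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:two} to $B(n,3)$ with $K=4$. We have $c(123,123)=c(123,124)=0$ and $c(123,345)=4$, so by symmetry the loss is $8$. Now use \eqref{eq:length} and Example \ref{exp:B3}.
\end{proof}

\section{The Height of $\A(n,3)$}\label{sec:three}

We show that the chain of Corollary \ref{cor:three} is longest. Throughout this section $n\geq81$ and $B=B(n,3)$.

\subsection{Minimal Matrices}
The minimal elements of $\A(n,3)$ were described in \cite{BH}. We rederive the list in order to count their inversions.

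\begin{lemma}\label{lem:classify}
Every minimal element $A\neq B$ of $\A(n,3)$ has $\nu(A)\geq n+19$.
\end{lemma}
\begin{proof}
We build $A$ row by row using Lemma \ref{lem:minimal}. Each row begins with the first column that is not yet full. Below a row, a gap column has no more ones than any larger column in that row. In particular, a previously unused column is never a gap.

So $X_1=123$ and $X_2\in\{123,124,134,145\}$. The choice $134$ violates the rule just stated. The choice $145$ would force a later row to contain $2,3,4,5$.

Suppose $X_2=124$. Then two later rows contain both $3$ and $4$, so $X_3\in\{134,125,156\}$. The first choice forces the row $234$, the second forces $345,345$, and the third is impossible.

Suppose $X_2=123$. Then $X_3\in\{123,145,124\}$. The choice $145$ forces $245,345$. The choice $124$ forces $X_4=345$. At this point, with $j=4$, column $j$ needs one more entry, column $j+1$ needs two, and later columns are unused. If the next row is $\{j,j+1,j+2\}$, the situation repeats with $j+1$ in place of $j$. Otherwise it is $\{j,j+2,j+3\}$, which forces two rows $\{j+1,j+2,j+3\}$.

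Thus $A$ is a direct sum of matrices $B(m,3)$ with $m\geq7$ and of the blocks
\[J_3,\quad(123,124,134,234),\quad(123,124,125,345,345),\quad(123,123,145,245,345).\]
These four have $9$, $14$, $18$, and $18$ inversions. So $\nu$ exceeds the order by at least $6$ for each of them, and by $13$ for $B(m,3)$. As $A\neq B$, either $A$ has a summand $B(m,3)$ and at least one more, or it has at least $17$ summands.
\end{proof}

\subsection{Covers of Small Loss}
A cover in the Bruhat order need not be an interchange \cite{BD}. We show that the exceptions have large loss.

\begin{lemma}\label{lem:covers}
A cover $A\prec A'$ with loss at most $3$ is an interchange with loss $0$ or $2$.
\end{lemma}
\begin{proof}
We first recall why $A'$ can be reached from $A$ by moves through nonnegative integer matrices. Let $D=\sigma(A)-\sigma(A')$, and let $(i,j)$ be lexicographically first with $D_{ij}>0$. Then $A_{ij}>0$. Let $j'>j$ be least with $D_{ij'}=0$. Let $i'>i$ be least with $D_{i'q}=0$ for some $q\in[j,j'-1]$. The sum of $A-A'$ over $[i+1,i']\times[q+1,j']$ is $D_{i'j'}+D_{iq}>0$, so $A$ has a positive entry there. The move whose sources are this entry and $(i,j)$ stays weakly below $A'$, and we iterate.

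Suppose this takes $t\geq2$ moves. No intermediate matrix is a $(0,1)$-matrix, so the first and last moves have corner sum at least $3$. By Lemma \ref{lem:nu} they each raise $\nu$ by at least $3/2$, and every move raises it by at least $1$. Hence $t\leq3$.

We claim that $A$ and $A'$ differ in at most six cells. The first move creates an entry $2$ in some cell $x$. If $t=2$, the second move cancels it and the claim follows. If $t=3$, the corner sums are exactly $3,2,3$. So $x$ is the only cell ever to exceed $1$, it is not a corner of the second move, and it is a source of the third. The second move shares a corner with the first, since otherwise applying it directly to $A$ would give a $(0,1)$-matrix strictly between $A$ and $A'$. Similarly it shares a corner with the third.

No cell $y$ is a corner of all three moves. Otherwise the first and third moves would act with equal signs at $y$ and opposite signs at $x$. This is impossible, as two corners of a move have the same sign exactly when they share no line. So three pairs of the twelve corners cancel, which proves the claim.

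Suppose exactly six cells differ. Then $A-A'$ is supported on a $3\times3$ submatrix, where it is the difference of two disjoint permutation matrices $\pi\prec\pi'$. They have the same parity, so their lengths differ by two. Hence $A'$ is obtained from $A$ by two moves that share one corner $z$, with opposite signs. Apply first the move that raises $z$ if $A_z=0$, and the other move if $A_z=1$. This gives a $(0,1)$-matrix strictly between $A$ and $A'$, a contradiction. So four cells differ, and the cover is an interchange.

Finally, suppose two opposite non-corner boundary cells of its rectangle had different entries. Cutting the rectangle along their common line would split the interchange into two, as in \cite{BD}. So the ones in these cells come in pairs, and the loss is even by Lemma \ref{lem:nu}.
\end{proof}

\subsection{Leaving the Band Matrix}

\begin{lemma}\label{lem:window}
Every chain of interchanges from the $4\times5$ matrix $(123,123,124,345)$ to a matrix with last row $123$ has loss at least $4$.
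\end{lemma}
\begin{proof}
For a $4\times5$ matrix $G$, let $\Theta(G)$ be the number of inversions of $G$ plus the number of inversions of its complement. An interchange lowers the second number by at least one, so it raises $\Theta$ by at most its loss. Initially $\Theta=10+17=27$. We show that $\Theta\geq31$ at the end.

At the end, the first three rows have column sums $2,2,2,2,1$. So the pairs involving the last row contribute $15+2=17$. Now consider only the first three rows. Let $z_j$ be the row of the zero in column $j\leq4$, and let $t$ be the row of the one in column $5$. Then $(z_1,\ldots,z_4)$ is a rearrangement of $(1,2,3,t)$.

Each pair of columns $j<j'\leq4$ contributes at least $1$, and contributes $2$ when $|z_j-z_{j'}|=1$. At least three of the six pairs are of the latter kind, which gives at least $9$. Columns $j$ and $5$ contribute
\[\#\{x\in[3]: x\neq z_j,\ x>t\}+\#\{y\in[3]: y\neq t,\ y<z_j\}.\]
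The sum of this over $j$ is $7,6,5$ for $t=1,2,3$. Thus $\Theta\geq17+9+5=31$.
\end{proof}

\begin{lemma}\label{lem:stuck}
Every chain of $183$ covers starting at $B$ has loss at least $4$.
\end{lemma}
\begin{proof}
Suppose the loss is at most $3$. By Lemma \ref{lem:covers}, all steps are interchanges, and all are tight except possibly one of loss $2$. No step has a $2\times2$ block of ones in its rectangle, as at least three of these ones would not be corners.

The four \emph{windows} are $W=[4]\times[5]$, $W'=[5]\times[4]$, and their rotations in $[n]^2$. Call a step \emph{central} if its rectangle contains $[a,a+1]^2$ for some $4\leq a\leq n-4$.

We first show that every step before the first central step lies in a window. By induction, the current matrix agrees with $B$ outside the windows. Consider a step with sources $(i,j),(i',j')$ that lies in no window. Then $\min(i',j')\geq5$ and $\max(i,j)\leq n-4$. Suppose $i\geq j'$. Then $j'=i$: this is clear for $i=5$, and for $i\geq6$ it holds because row $i$ begins in column $i-1$. But the entry $(i,i)$ is a one, so it cannot be a target. Thus $i<j'$, and similarly $j<i'$. So $\max(i,j)<\min(i',j')$, and the step is central.

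Next we list the matrices reachable from $B$ by tight steps in $W$ or $W'$. The southeast source of a tight step has zeros directly above it and directly to its left. It follows that the first four rows can change only as in
\[(123,123,124,345)\to(123,124,123,345)\to(124,123,123,345),\]
or in the transposed way. Hence, before the first central step:
\begin{equation}\label{eq:frozen}
\mbox{the entries $(4,4)$, $(4,5)$, $(5,4)$ equal $1$ as long as all steps have been tight.}
\end{equation}

Suppose there is a central step, and consider the first. The blocks $[a,a+1]^2$ with $5\leq a\leq n-5$ consist of ones. By rotation, we may therefore assume the rectangle contains $[4,5]^2$. The entry $(5,5)$ is a one, so by \eqref{eq:frozen} the step of loss $2$ has already occurred. Thus the central step is tight, and the entries $(4,5)$ and $(5,4)$ are both zero before it.

No window contains both of these cells. By transposition, assume $(4,5)$ changed first. By \eqref{eq:frozen}, the later step $\tau$ that first changes $(5,4)$ is tight. A step in $W'$ can first meet row $5$ only by using the source $(5,4)$. So before $\tau$, all steps in the northwest windows lie in $W$. The cell $(4,5)$ is not a target of any such step, so it is zero just before $\tau$. So is $(4,4)$, since $\tau$ is tight. Row $4$ therefore equals $123$ at that time, contradicting Lemma \ref{lem:window}.

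Hence every step lies in a window, and raises the inversion number of one of the two $5\times5$ corner submatrices. Each of them has $14$ ones. So there are at most $2\binom{14}2=182$ steps, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take a longest chain, from $A$ to $A'$. Its steps are covers, and both $A$ and $\overline{A'}$ are minimal. By Corollary \ref{cor:three} it has more than $366$ steps. By Lemmas \ref{lem:classify} and \ref{lem:stuck}, the sum of $\nu(A)$ and the loss of the first $183$ steps is at least $n+17$. By reversal, the same holds for $\nu(\overline{A'})$ and the last $183$ steps. Now \eqref{eq:length} gives $h(n,3)\leq N-2n-34$, which matches Corollary \ref{cor:three}.
\end{proof}

\section{The Bipartite Crossing Number of the Hypercube}\label{sec:cube}

We combine Lemma \ref{lem:sos} with two results on functions $f\colon\{0,1\}^m\to\{0,1\}$. The \emph{influence} of coordinate $\beta$ is the probability that $f(x)\neq f(x+e_\beta)$ for uniform $x$, and the \emph{total influence} is the sum of the influences. Let
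\[T(\mu)=\sum_{i\geq0}2^{-i}\operatorname{dist}(2^i\mu,\mathbb Z).\]
This function is continuous, is at most $1$, and has integral $1/2$ over $0\leq\mu\leq1$.

\begin{theorem}[Harper \cite{Ha}]\label{thm:harper}
Among Boolean functions with mean $\mu$, the indicator of an initial segment of the binary order has the least total influence, namely $2T(\mu)$.
\end{theorem}

\begin{theorem}[Friedgut \cite{Fr}]\label{thm:friedgut}
For each $\eta>0$ there is $M(\eta)$ with the following property. Every Boolean function of total influence at most $4$ agrees, with probability at least $1-\eta$, with a Boolean function of at most $M(\eta)$ coordinates.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Let $n=2^{k-1}$. An ordering of the two vertex classes of $Q_k$ gives a matrix $A\in\A(n,k)$.

For the upper bound, order both classes by the binary value of the first $k-1$ coordinates. Then $A$ is a sum of $k$ permutation matrices, on which $|i-j|$ takes the constant values $\Delta=0,1,2,4,\ldots,2^{k-2}$. A one with value $\Delta$ forms at most $\Delta+\Delta'$ inversions with the ones of a given value $\Delta'\leq\Delta$. So $\nu(A)\leq n\sum_\Delta(k+2)\Delta\leq(k+2)n^2$.

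For the lower bound, take any ordering. By Lemma \ref{lem:sos} and symmetry, it suffices to show that $\sum\ell r\geq(1-o(1))kn^2$. Fix a column $j$. Let $f$ be the indicator of the first $j-1$ column vertices, and let $\mu=(j-1)/n$. For $\alpha,\beta\in[k]$, let $\rho(\alpha,\beta)$ be the probability that $f(x)\neq f(x+e_\alpha+e_\beta)$ for a uniform column vertex $x$. This function satisfies the triangle inequality. Counting paths of length two gives
\begin{equation}\label{eq:paths}
\sum_{\mathrm{column}\ j}\ell(k-\ell)=\frac n2\sum_{\alpha,\beta}\rho(\alpha,\beta).
\end{equation}

We claim that $\sum\rho\geq(4T(\mu)-o(1))k$, uniformly in $f$. We may assume $\sum\rho\leq4k$, so some $\gamma$ has $\sum_\beta\rho(\gamma,\beta)\leq4$. Deleting coordinate $\gamma$ identifies the column vertices with $\{0,1\}^{k-1}$, and the influences of $f$ become $\rho(\gamma,\beta)$.

Fix $\eta>0$, and let $F$ be the set of coordinates given by Theorem \ref{thm:friedgut}. For each assignment $y$ of the other coordinates, let $\mu_y$ be the mean of $f$ on the corresponding subcube. The average of $|\mu_y-\mu|$ is at most $2\eta$. Applying Theorem \ref{thm:harper} on each subcube and using the uniform continuity of $T$, we get
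\[\sum_{\beta\in F}\rho(\gamma,\beta)\geq2T(\mu)-\kappa(\eta),\]
where $\kappa(\eta)\to0$ as $\eta\to0$. Therefore
\[\sum_{\alpha,\beta}\rho(\alpha,\beta)\geq2\sum_{\beta\in F,\ \alpha\notin F}\bigl(\rho(\gamma,\beta)-\rho(\gamma,\alpha)\bigr)\geq2(k-|F|)\bigl(2T(\mu)-\kappa(\eta)\bigr)-8|F|.\]
Since $|F|\leq M(\eta)$, letting $k\to\infty$ and then $\eta\to0$ proves the claim.

Summing \eqref{eq:paths} over $j$ gives $\sum\ell(k-\ell)\geq(1-o(1))kn^2$. This sum exceeds $\sum\ell r$ by $n\binom k2=o(kn^2)$, which completes the proof.
\end{proof}

\section{On the Additive Constant}\label{sec:conj}

For fixed $k$, the difference $P(n,k)-h(n,k)$ is bounded by Theorem \ref{thm:main}. It is $0$ for $k=1$, alternates between $0$ and $1$ for $k=2$ by \cite{Gh}, and is eventually $34$ for $k=3$. These cases suggest the following.

\begin{conjecture}
For each $k$, the sequence $P(n,k)-h(n,k)$ is eventually periodic in $n$. If $k$ is odd, it is eventually constant.
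\end{conjecture}

\end{document}
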